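\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xx}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\asc}{asc}

\title{Existence and growth of Weierstrass semigroups at two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weierstrass semigroup at two points of a complex curve of genus $g\geq3$ is encoded by a bijection between the two gap sequences, its Kim-map. We prove that every bijection of weight at most $g/2$ is a Kim-map, on a locus of the expected codimension in $\cM_{g,2}$, and that the bound $g/2$ is optimal in every genus. This extends an existence theorem of Eisenbud and Harris from one point to two. We also show that at least $4^{g-o(g)}$ different semigroups occur at pairs of non-Weierstrass points.
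\end{abstract}

\section{Introduction}

Let $\xx$ be a smooth connected complex projective curve of genus $g\geq 3$, and let $P,Q\in\xx$ be distinct. The pairs $(a,b)\in\N_0^2$ for which $aP+bQ$ is the pole divisor of a rational function form the Weierstrass semigroup $H(P,Q)$. Write $G(P,Q)$ for its complement, and $G(P)$, $G(Q)$ for the gap sequences at the two points. Kim \cite{kim} showed that
$$
\beta(a)=\min\{b:(a,b)\in H(P,Q)\}
$$
defines a bijection $G(P)\to G(Q)$. This \emph{Kim-map} and the semigroup determine each other.

Call any bijection $\beta:A\to B$ between two sets of $g$ positive integers a \emph{bijection of genus $g$}, and define its \emph{weight} by
$$
w(\beta)=\sum_{a\in A}a+\sum_{b\in B}b-g(g+1)+\#\{(a,a')\in A^2: a<a',\ \beta(a)<\beta(a')\}.
$$
For a Kim-map, Homma's formula \cite[Theorem 1]{homma} reads $\#G(P,Q)=\frac12(g^2+3g)+w(\beta)$. Thus the weight counts the gaps in excess of those at a general pair. We say that $\beta$ is \emph{dimensionally proper} if the locus in $\cM_{g,2}$ with Kim-map $\beta$ is nonempty and has a component of codimension $w(\beta)$.

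Hurwitz asked which numerical semigroups are Weierstrass semigroups. Eisenbud and Harris \cite{EH} realized, among others, all those of weight at most $g/2$, and their method was carried further by Komeda \cite{komeda} and Pflueger \cite{Pf1}. For two points, the structure of the semigroup was studied in \cite{kim}, \cite{homma} and \cite{HK}, and it has been computed on many special curves. Pflueger \cite{Pf2} treated the related problem in which the twice-marked curve is general and a line bundle varies. To our knowledge, no general existence theorem is available for $H(P,Q)$ itself, where the line bundle is trivial and the curve must vary. We determine the exact range of weights in which the two-point Hurwitz problem has no obstruction.

\begin{theorem}\label{main}
Let $g\geq3$. Every bijection of genus $g$ and weight at most $g/2$ is the Kim-map of a pair of points on a smooth curve of genus $g$, and it is dimensionally proper. There is a bijection of genus $g$ and weight $\lfloor g/2\rfloor+1$ that is not a Kim-map.
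\end{theorem}

Many bijections of weight close to $g$ can be realized as well.

\begin{theorem}\label{count}
At least $4^{\,g-O(\sqrt g\log g)}$ different semigroups $H(P,Q)$ occur in genus $g$ with $G(P)=G(Q)=\{1,\dots,g\}$. The number $D_g$ of dimensionally proper bijections of genus $g$ satisfies
$$
4^{\,g-o(g)}\leq D_g\leq (256/27)^{g+o(g)}.
$$
\end{theorem}

For comparison, the number of all numerical semigroups of genus $g$ has order $\big(\frac{1+\sqrt5}{2}\big)^g$ \cite{zhai}.

We follow Eisenbud and Harris in raising the weight together with the genus and then smoothing. The use of relative positions of flags on twice-marked curves, and the transversality condition of Section \ref{sec2} (there called versality), come from \cite{CP} and \cite{Pf2}. The additional device here is an auxiliary rational component. Its points of attachment let us impose a new condition at any chosen place of the Kim-map.

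Section \ref{sec2} restates the problem in terms of two flags. In Section \ref{sec3} we construct such flags from points on the line, and in Section \ref{sec4} we transfer them to smooth curves. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

We write $[u,v]$ for the set of integers $e$ with $u\leq e\leq v$.

\begin{lemma}\label{dims}
Let $\beta:A\to B$ be a bijection of genus $g$ with $A,B\subset[1,k]$. Then $\beta$ is the Kim-map of $(\xx,P,Q)$ if and only if, for all $a,b\in[0,k]$,
\begin{equation}\label{h0}
h^0(aP+bQ)-1=\#([1,a]\setminus A)+\#([1,b]\setminus B)+\#\{x\in A:x\leq a,\ \beta(x)\leq b\}.
\end{equation}
\end{lemma}

\begin{proof}
For the Kim-map, the case $a=0$ is the definition of $G(Q)$. Passing from $a-1$ to $a$ raises $h^0$ exactly when some function has pole divisor $aP+b'Q$ with $b'\leq b$, that is, when $a\notin A$ or $\beta(a)\leq b$. This gives \eqref{h0}. Conversely, \eqref{h0} implies $A\subset G(P)$ and $B\subset G(Q)$. These are equalities since all four sets have $g$ elements, and the last term of \eqref{h0} then determines the Kim-map.
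\end{proof}

Let $\Fl$ be the variety of complete flags in $\C^n$, with subspaces indexed by their dimension. By the Bruhat decomposition, for $(F,G)\in\Fl\times\Fl$ there are a basis $e_1,\dots,e_n$ and a unique $\pi\in S_n$ such that
\begin{equation}\label{basis}
F_i=\langle e_s:s\leq i\rangle,\qquad G_j=\langle e_s:\pi(s)\leq j\rangle .
\end{equation}
We call $\pi$ the \emph{position} of the pair. The pairs in position $\pi$ form a $\GL_n$-orbit of codimension
$$
\asc(\pi)=\#\{(s,s'):s<s',\ \pi(s)<\pi(s')\}.
$$
The open orbit corresponds to $\pi_0(s)=n+1-s$. For pairs of partial flags, the orbits are likewise determined by the dimensions of the intersections.

A \emph{family} over a complex manifold $T$ is a holomorphic vector bundle of rank $n$ with two flags of subbundles. A trivialization near $t\in T$ gives a map $\phi$ to $\Fl\times\Fl$. The family is \emph{transverse} at $t$ if $\phi$ is transverse to the orbit of $\phi(t)$. Equivalently, $(\gamma,t')\mapsto\gamma\phi(t')$ is a submersion at $(1,t)\in\GL_n\times T$. The same definition applies to partial flags. The condition is open, does not depend on the trivialization, and survives forgetting some of the subspaces. If a pull-back of a family is transverse at a point, then the family is transverse at the image of that point.

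Let $J\subset[1,n-1]$ contain no two consecutive integers, and let $s_J$ be the product of the transpositions $s_j=(j\ \ j+1)$, $j\in J$.

\begin{lemma}\label{BS}
Consider a family over $T$ that is transverse at $t$, with position $\pi$ there. Let $T'\to T$ be the $(\mathbb P^1)^J$-bundle of choices $G_{j-1}\subset G'_j\subset G_{j+1}$, $j\in J$, carrying the family in which $G'_j$ replaces $G_j$. This family is transverse at every point over $t$. At one such point the position is $s_J\pi$ and $G'_j\neq G_j$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $\Fl^J$ be the variety of flags without the subspaces indexed by $J$. The map $\GL_n\times T'\to\Fl\times\Fl$ is a base change of $\GL_n\times T\to\Fl\times\Fl^J$, and the latter is a submersion at $(1,t)$. For the last claim, use \eqref{basis} and take $G'_j=\langle e_s:s_J\pi(s)\leq j\rangle$.
\end{proof}

Now let $\beta$ and $k$ be as in Lemma \ref{dims}. Put $\kappa=k-g$ and $n=2k-g$. Define $\pi_\beta\in S_n$ as follows.
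\begin{enumerate}[\rm(i)]
\item $\pi_\beta(\kappa+a)=\kappa+\beta(a)$ for $a\in A$.
\item $\pi_\beta$ maps $[1,\kappa]$ decreasingly onto $\kappa+([1,k]\setminus B)$.
\item $\pi_\beta$ maps $\kappa+([1,k]\setminus A)$ decreasingly onto $[1,\kappa]$.
\end{enumerate}

\begin{lemma}\label{weight}
We have $\asc(\pi_\beta)=w(\beta)$. If $(F,G)$ has position $\pi_\beta$, then $\dim(F_{\kappa+a}\cap G_{\kappa+b})$ is the right side of \eqref{h0} for all $a,b\in[0,k]$. Moreover, the orbit of the pair of partial flags $(F_i)_{i\geq\kappa}$, $(G_j)_{j\geq\kappa}$ has codimension $w(\beta)$.
\end{lemma}

\begin{proof}
The three terms in \eqref{h0} count the basis vectors of the intersection coming from (iii), (ii) and (i), respectively.

The increasing pairs of $\pi_\beta$ within (i) are those of $\beta$. Those between (i) and (iii) correspond to pairs of positive integers $x<a$ with $x\notin A$ and $a\in A$, and there are $\sum_Aa-g(g+1)/2$ of them. Similarly, there are $\sum_Bb-g(g+1)/2$ between (i) and (ii). There are no others, so $\asc(\pi_\beta)=w(\beta)$.

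Finally, the positions that give the same orbit of partial flags are obtained by allowing arbitrary bijections in (ii) and (iii). Such a change only adds increasing pairs. Hence the preimage of this orbit in $\Fl\times\Fl$ has codimension $\asc(\pi_\beta)$.
\end{proof}

\section{Flags attached to points on the line}\label{sec3}

Fix $k\geq g\geq3$ and $n=2k-g$. A \emph{configuration of type $(i,r)$} is a list of distinct points
$$
x_1,y_1,\dots,x_i,y_i,\ z_1,\dots,z_r\in\C^*.
$$
Put $\nu(t)=\prod_{s=1}^r(1-t/z_s)$, and let $K\subset\C[t]$ be defined by the $i$ linear equations
\begin{equation}\label{eqs}
x_s^{-k}\nu(x_s)f(x_s)=y_s^{-k}\nu(y_s)f(y_s),\qquad s=1,\dots,i.
\end{equation}
Write $K[u,v]=K\cap\langle t^u,\dots,t^v\rangle$, and let $f_e$ be the coefficient of $t^e$ in $f$.

The configuration is \emph{regular} if $K[0,i-1]=K[n,n+i-1]=0$. This is an open condition. It implies $\dim K[u,v]=v-u+1-i$ whenever $[u,v]$ contains $[0,i-1]$ or $[n,n+i-1]$. Therefore
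$$
F_j=K[n-j,\,n+i-1],\qquad G_j=K[0,\,j+i-1],\qquad j\in[0,n],
$$
are two complete flags in $K[0,n+i-1]$. They form a family over the manifold of regular configurations of type $(i,r)$. We say that $\pi\in S_n$ is \emph{attained in type $(i,r)$} if, at some point, this family is transverse and has position $\pi$. The empty configuration shows that $\pi_0$ is attained in type $(0,0)$.

\begin{theorem}\label{step}
Suppose that $\pi$ is attained in type $(i,r)$, and put $p=k-i-r$. Let $J\subset[1,n-1]$ and $q_0\in\C^*$ be of one of the following two kinds:
\begin{itemize}
\item $J=\{j\}$ and $q_0=2$;
\item $J=\{j,j+d\}$ with $d>n/2$, and $q_0$ is a primitive $d$-th root of unity.
\end{itemize}
Then the following hold.
\begin{enumerate}[\rm(a)]
\item $\pi$ is attained in type $(i,r+1)$.
\item $s_J\pi$ is attained in type $(i+1,r+2)$.
\item If $q_0^{\,p-j}\notin\{1,q_0\}$, then $s_J\pi$ is attained in type $(i+1,r+1)$.
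\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be a small neighbourhood of a configuration at which $\pi$ is attained. We use the following observation. Suppose that a family depends on an additional parameter $\ep$, and that its restriction to $\ep=0$ is transverse at a point with position $\pi'$. Near that point, the locus with position $\pi'$ is a manifold on which $\ep$ is a submersion. So it contains points with $\ep\neq0$ at which the family is transverse.

For (a), add the point $z_{r+1}=1/\ep$. The equations \eqref{eqs} are holomorphic in $\ep$ and unchanged at $\ep=0$, so the observation applies.

For (b) and (c), note first that for both kinds of $J$,
\begin{equation}\label{zeros}
\{h\in[0,n]:q_0^{\,h-j}=1\}=J.
\end{equation}

\emph{The new points.} Add the pair $(x_{i+1},y_{i+1})=(q/\ep,1/\ep)$ and the point $z_{r+1}=1/(\alpha\ep)$. In case (b) add also $z_{r+2}=1/(\alpha'\ep)$; in case (c) put $\alpha'=0$. The new equation in \eqref{eqs} is $\Lambda(f)=0$, where
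\begin{equation}\label{Lambda}
\Lambda(f)=\sum_e f_e\,\ep^{-e}\gamma_e,\qquad \gamma_e=cq^e-1,\qquad
c=q^{-k}\,\frac{\nu(q/\ep)}{\nu(1/\ep)}\,M_q(\alpha)M_q(\alpha').
\end{equation}
Here $\nu$ belongs to the old configuration and $M_q(\alpha)=(1-q\alpha)/(1-\alpha)$. The quotient $\nu(q/\ep)/\nu(1/\ep)$ is holomorphic at $\ep=0$, with value $q^r$.

Introduce parameters $\zeta_h$, $h\in J$. We choose $q$ and $\alpha$ so that
\begin{equation}\label{tune}
\gamma_{h+i}=\ep\zeta_h\qquad\text{for all }h\in J.
\end{equation}
For $J$ of the first kind take $q=2$. For $J$ of the second kind take
$$
q=q_0\Big(\frac{1+\ep\zeta_{j+d}}{1+\ep\zeta_j}\Big)^{1/d},
$$
using the root close to $1$. Then \eqref{tune} amounts to $c=q^{-j-i}(1+\ep\zeta_j)$, which we solve for $\alpha$. At $\ep=0$ this equation reads
$$
M_{q_0}(\alpha)M_{q_0}(\alpha')=q_0^{\,p-j}.
$$
The M\"obius transformation $M_{q_0}$ sends $0,\infty,1,1/q_0$ to $1,q_0,\infty,0$. In case (c), the hypothesis therefore gives $\alpha\notin\{0,\infty,1,1/q_0\}$. In case (b), a general constant $\alpha'$ gives the same conclusion, as well as $\alpha\neq\alpha'$. Thus $\alpha$ is holomorphic in all the parameters near $\ep=0$. For bounded $\zeta$ and small $\ep\neq0$ the points are distinct, and we obtain a configuration of the required type.

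\emph{The limit of the flags.} Let $K^\ep$ be the solution space of the first $i$ equations of the new configuration. These are holomorphic in the parameters, and $K^0=K$. For $h\in[0,n]$, the new spaces $F_h$ and $G_h$ are the kernels of $\Lambda$ on
$$
K^\ep[n-h,n+i]\qquad\text{and}\qquad K^\ep[0,h+i],
$$
respectively. Both are vector bundles of rank $h+1$ near $\ep=0$.

Consider $\Lambda$ on polynomials of degree at most $v=h+i$. If $h\notin J$, then $\ep^v\Lambda$ is holomorphic, and at $\ep=0$ it is $f\mapsto\gamma_vf_v$, with $\gamma_v\neq0$ by \eqref{zeros}. Its kernel on $K[0,v]$ is the old $G_h$, a hyperplane. Since $n\notin J$, the same computation with $v=n+i$ shows that every new $F_h$ tends to the old $F_h$.

If $h\in J$, then $\ep^{v-1}\Lambda$ is holomorphic by \eqref{tune}, and at $\ep=0$ it is
$$
f\longmapsto \zeta_hf_v+\gamma_{v-1}f_{v-1}.
$$
Here $\gamma_{v-1}\neq0$, because $h-1\in[0,n]\setminus J$. The functionals $f_v,f_{v-1}$ are coordinates on the old $G_{h+1}/G_{h-1}$. Hence $\zeta_h$ is an affine coordinate on the set of subspaces $G'_h\neq G_h$ lying strictly between $G_{h-1}$ and $G_{h+1}$.

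In all cases the limiting functional is nonzero. So the new configurations are regular (take $h=0$), and their flags extend holomorphically to $\ep=0$. There they give the family of Lemma \ref{BS}, on the open set where $G'_h\neq G_h$ for all $h\in J$. That lemma and the initial observation provide a point with $\ep\neq0$ and position $s_J\pi$ at which our family is transverse. Near this point it is pulled back from the manifold of regular configurations, so $s_J\pi$ is attained.
\end{proof}

\section{From configurations to smooth curves}\label{sec4}

\begin{theorem}\label{smooth}
Let $\beta:A\to B$ be a bijection of genus $g$ with $A,B\subset[1,k]$. If $\pi_\beta$ is attained in a type $(i,r)$ with $i+r\leq g+1$ and $i\leq g-2$, then $\beta$ is dimensionally proper.
\end{theorem}

\begin{proof}
By Theorem \ref{step}(a), we may assume $i+r=g+1$, so that $r\geq3$. Given a configuration, identify $x_s$ with $y_s$ on $\mathbb P^1$ for each $s$, and glue $z_1,\dots,z_r$ to $r$ fixed distinct points on a second copy of $\mathbb P^1$. Mark $P=0$ and $Q=\infty$ on the first copy. The result $X$ is a stable pointed curve of arithmetic genus $i+r-1=g$.

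Let $a,b\in[0,k]$. A section of $\cO_X(aP+bQ)$ is constant on the second component. After subtracting this constant, it has the form $t^{-k}\nu(t)f(t)$ on the first, where $f\in K[k-a,k+b-r]$. Since $k-a=n-(\kappa+a)$ and $k+b-r=(\kappa+b)+i-1$, a regular configuration gives
\begin{equation}\label{ident}
H^0(X,\cO_X(aP+bQ))/\C=F_{\kappa+a}\cap G_{\kappa+b}.
\end{equation}
In particular $h^0(aP+kQ)=a+k+1-g$, so $h^1(aP+kQ)=0$. Likewise $h^1(kP+bQ)=0$.

Now let $X$ come from a configuration at which $\pi_\beta$ is attained, and let $S$ be the base of the Kuranishi family of $(X,P,Q)$. Recall from \cite[Chapter XI]{ACG} that $S$ is smooth, that it is a local chart of the moduli stack, and that part of a coordinate system on $S$ is given by smoothing parameters $u_1,\dots,u_{g+1}$ of the nodes. Let $S_0\subset S$ be their common zero locus.

By the vanishing of $h^1$, after shrinking $S$ the spaces $H^0(kP+kQ)/\C$ form a vector bundle of rank $n$. It carries two partial flags of subbundles,
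$$
H^0(aP+kQ)/\C\quad(0\leq a\leq k),\qquad H^0(kP+bQ)/\C\quad(0\leq b\leq k),
$$
whose fibrewise intersections are the spaces $H^0(aP+bQ)/\C$. Let $\Sigma\subset S$ be the locus where these partial flags lie in the orbit of Lemma \ref{weight}.

Nearby configurations define a map to $S_0$. By \eqref{ident}, the pull-back of the two partial flags is part of the family of Section \ref{sec3}, which is transverse. Hence the family on $S_0$ is already transverse at the point $[X]$. It follows that, near $[X]$, the locus $\Sigma$ is a manifold of codimension $w(\beta)$, and $(u_1,\dots,u_{g+1})$ restricts to a submersion on it. So $\Sigma$ contains points where no $u_s$ vanishes, that is, smooth curves. By Lemmas \ref{dims} and \ref{weight}, the smooth curves in $\Sigma$ are exactly those in $S$ with Kim-map $\beta$.
\end{proof}

\section{Kim-maps of weight at most $g/2$}\label{sec5}

The \emph{length} of $\tau\in S_n$ is its number of inversions, and $j$ is a \emph{descent} of $\tau$ if $\tau(j)>\tau(j+1)$. In that case $\tau s_j$ is shorter than $\tau$ by one, and the two sets of descents agree outside $\{j-1,j,j+1\}$.

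\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $w=w(\beta)\leq g/2$. No element of $A\cup B$ exceeds $g+w$, so we may take $k=2g$. By Lemma \ref{weight}, $\pi_\beta=\tau\pi_0$ with $\tau$ of length $w$.

We perform $w$ steps. After $i$ of them we have $\pi_\beta=\tau\pi$, where $\tau$ has length $w-i$ and $\pi$ is attained in some type $(i,r)$. A step consists of choosing a descent $j$ of $\tau$, applying Theorem \ref{step} with $J=\{j\}$, and replacing $(\tau,\pi)$ by $(\tau s_j,s_j\pi)$. Put $p=k-i-r$. As $q_0=2$, part (c) applies whenever $j\notin\{p-1,p\}$. We choose such a descent if there is one, and use part (b) otherwise.

We claim that (b) is used at most once. When it is first used, all descents lie in $\{p-1,p\}$. After this step they are all at least $p-2$, while $p$ has been replaced by $p-3$. Thus every descent exceeds the new value of $p$. This property persists: it allows the use of (c), which lowers $p$ by two and the least descent by at most one.

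Consequently $\pi_\beta$ is attained in a type $(w,r)$ with $r\leq w+1$. Since $w+r\leq g+1$ and $w\leq\lfloor g/2\rfloor\leq g-2$, Theorem \ref{smooth} shows that $\beta$ is dimensionally proper.

For the last assertion, take $A=B=[1,g]$ and $b=\lceil g/2\rceil-1$. Let $\beta(1)=b$, and let $\beta$ be decreasing on $[2,g]$. Then $w(\beta)=g-b=\lfloor g/2\rfloor+1$ and $\beta(2)=g$. If $\beta$ were a Kim-map, the semigroup would contain $(1,b)$ and therefore $(2,2b)$. This would give $\beta(2)\leq2b<g$, a contradiction.
\end{proof}

\begin{example}
Let $g=k=3$, and let $\beta$ send $1,2,3$ to $3,1,2$. Its weight is $1$, and it requires a function with pole divisor $2P+Q$. Here $\pi_\beta=s_1\pi_0$ and $p=3$, so Theorem \ref{step}{\rm(c)} applies, with $\alpha=3/2$. After rescaling $t$, the identified points are $2$ and $1$. Indeed, $t^{-2}(1-\frac32t)$ takes the value $-\frac12$ at both. The two further points $z_2,z_3$ are then added near $\infty$.
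\end{example}

\begin{remark}
Taking $B=[1,g]$ and $\beta$ decreasing in Theorem \ref{main} recovers the existence of all one-point semigroups of weight at most $g/2$, due to Eisenbud and Harris \cite{EH}.
\end{remark}

\section{The number of semigroups at two points}\label{sec6}

\begin{proof}[{\bf Proof of Theorem \ref{count}}]
Let $g$ be large and take $k=n=g$. Then $\pi_\beta=\beta$ for every permutation $\beta$ of $[1,g]$. Put
$$
m=\lfloor\sqrt g\rfloor,\qquad N=\lfloor g/(2m)\rfloor-1,\qquad D=\lfloor g/2\rfloor+m.
$$
The $2N$ blocks $I_s=[(s-1)m+1,sm]$ and $I'_s=D+I_s$, $s\in[1,N]$, are disjoint subsets of $[1,g]$. Let $\tau$ be any permutation that preserves each block, has exactly $m-1$ inversions in each block, and fixes everything else. We show that $\beta=\tau\pi_0$ is dimensionally proper.

Proceed as in Section \ref{sec5}, but remove two inversions at each step. Choose an index $s$ for which the current $\tau$ is not the identity on $I_s$. Choose descents $j$ and $j'$ with $j,j+1\in I_s$ and $j',j'+1\in I'_s$. Both exist, because the two blocks always retain equally many inversions. We have $j'-j\geq D-(m-2)>g/2$, so $J=\{j,j'\}$ is of the second kind in Theorem \ref{step}.

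As long as only part (c) has been used, the type is $(i,i)$ with $i\leq N(m-1)$, and so $p=g-2i$ lies in $[1,g]$. By \eqref{zeros}, part (c) then applies unless $p$ or $p-1$ belongs to $J$, which forces $p\in I_s\cup I'_s$. This excludes at most one index $s$. We can therefore use (c) until only one pair of blocks is unfinished, and then use (b) at most $m-1$ times. The final type satisfies
$$
i=N(m-1)\leq g-2,\qquad i+r\leq(2N+1)(m-1)\leq g,
$$
and Theorem \ref{smooth} applies.

Permutations of $m$ letters with $m-1$ inversions correspond to inversion tables $(c_1,\dots,c_{m-1})$ with $0\leq c_e\leq e$ and sum $m-1$. Those with $c_1+\dots+c_e\leq e$ for all $e$ are counted by the Catalan number $\frac1m\binom{2m-2}{m-1}\geq4^{m-1}/(2m^2)$. Since $2Nm\geq g-4m$, we have obtained at least
$$
\Big(\frac{4^{m-1}}{2m^2}\Big)^{2N}=4^{\,g-O(\sqrt g\log g)}
$$
dimensionally proper Kim-maps. Distinct Kim-maps give distinct semigroups, so both lower bounds follow.

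For the upper bound, a dimensionally proper bijection has weight at most $\dim\cM_{g,2}=3g-1$. The sets $A$ and $B$ are then encoded by partitions of integers less than $3g$, which gives $e^{O(\sqrt g)}$ choices. Given $A$ and $B$, the bijection is determined by the $g$ numbers $\#\{a'>a:\beta(a')>\beta(a)\}$, $a\in A$. Their sum is less than $3g$, so there are at most $\binom{4g}{g}\leq(256/27)^g$ possibilities.
\end{proof}

\begin{remark}
The upper bound in Theorem \ref{count} concerns only dimensionally proper Kim-maps. We have not proved an exponential upper bound for the number of all Kim-maps, nor determined the exact growth rate of $D_g$.
\end{remark}

\end{document}
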